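\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\wbar}{\overline{w}}

\title{\bf Near-Optimal Two-Moment Bounds for Multiserver Queues\\ and the Failure of the Two-Point Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Service systems are often sized from the mean and variance of the service time. In the $M/G/k$ queue these two numbers do not determine the mean waiting time, and a basic question is how large it can be. Gupta, Harchol-Balter, Dai and Zwart conjectured that the worst case is a two-point law with an atom at zero. This is the law that is extremal in Bentkus' concentration inequality. We derive a test of extremality and disprove the conjecture for every $k\ge2$ and every positive variance, at all loads above an explicit threshold. The threshold is $1/2$ for two servers, and for large $k$ the failure covers the Halfin--Whitt regime. We also prove a two-moment upper bound with the sharp heavy-traffic constant. It shows that the two-point law remains near-optimal in heavy traffic, and it establishes Kingman's bound for the $M/G/k$ queue whenever the spare capacity is at most two servers.
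\end{abstract}

\section{Introduction}\label{sec:intro}
Call centers, clinics and computer clusters all send a stream of jobs to a pool of servers. The standard model is the $M/G/k$ queue. Jobs arrive in a Poisson process of rate $\lambda$, have independent service times distributed as $S\ge0$, and are taken in order of arrival by $k$ identical servers. A planner seldom knows the law of $S$, but can estimate $\mu_1=\E[S]$ and $\mu_2=\E[S^2]$. With one server this is enough, since the Pollaczek--Khinchine formula gives the mean of the stationary waiting time $W$. With several servers, laws with equal moments can produce very different delays \citep{gupta2010}. A guarantee must therefore cover the worst of them.

\begin{definition}
Given $k,\lambda,\mu_1,\mu_2$ with $0<\lambda\mu_1<k$, the \emph{worst-case delay} is
\[
\wbar=\sup\big\{\E[W]:\ S\ge0,\ \E[S]=\mu_1,\ \E[S^2]=\mu_2\big\}.
\]
\end{definition}

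The natural candidate for the worst law is
\begin{equation}\label{eq:twopoint}
\P(S^*=\mu_2/\mu_1)=\mu_1^2/\mu_2=1-\P(S^*=0).
\end{equation}
Write $w^*$ for its mean waiting time. Jobs of size zero delay nobody, so $w^*$ is $\mu_2/\mu_1^2$ times the mean wait under constant service times $\mu_1$. \citet{gupta2010} conjectured that
\begin{equation}\label{eq:conj}
\wbar=w^*
\end{equation}
for every number of servers and every load. We call \eqref{eq:conj} the \emph{two-point conjecture}.

The law \eqref{eq:twopoint} is familiar from concentration inequalities. The variable $\mu_1-S$ is centered, has a known variance and is bounded above. Among such variables, $\mu_1-S^*$ maximizes the expectation of every function with a convex derivative, in particular of every truncated square \citep{bentkus2002,bentkus2004,pinelis2006}. This fact underlies the confidence sequences of \citet{kz2020}. Its proof bounds the effect of one variable by a quadratic that touches it at the two atoms. A similar quadratic appears in our analysis of the delay caused by one job.

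The paper makes three contributions.
\begin{itemize}
\item We show that \eqref{eq:conj} requires the delay caused by one job to lie below an explicit quadratic. We compute the curvature of this delay exactly and find that it is too large. Hence the two-point conjecture is false for every $k\ge2$ (Theorem~\ref{thm:false}).
\item We prove that $k$ servers hold, on average, at most $k-1$ residual service times more work than one server of speed $k$ (Theorem~\ref{thm:upper}). The resulting bound on $\E[W]$ assumes only $\mu_2<\infty$. It exceeds the Pollaczek--Khinchine value by a term that vanishes as the load tends to one, uniformly in $k$.
\item We deduce that $w^*$ is close to $\wbar$ in heavy traffic, with an explicit error that does not depend on the variance (Theorem~\ref{thm:near}).
\end{itemize}

Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:main} states the results. Section~\ref{sec:examples} gives numerical values, and Section~\ref{sec:conclusion} lists what is left unresolved. The proofs are in the appendices.

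\section{Related Work}\label{sec:related}
\citet{gupta2010} showed that two moments cannot determine $\E[W]$ accurately, observed that $\wbar\ge w^*$, and posed \eqref{eq:conj}. \citet{gupta2011} extended the conjecture to higher moments through the Markov--Krein theory and gave analytical and numerical evidence for it. A parallel extremal problem concerns one server with renewal arrivals; see \citet{chen2021} and the recent preprint \citep{worstcase2026}. The effect found here needs several servers, since for $k=1$ all laws with the given moments have the same mean wait.

Upper bounds on $\E[W]$ begin with the single-server inequality of \citet{kingman1962}. The multiserver bounds of \citet{kingman1970} and \citet{brumelle1971a} use only two moments, but in heavy traffic their coefficient of $\Var(S)$ is too large by a factor $k$. \citet{daley1997} conjectured that the single-server bound holds for all $k$. For Poisson arrivals, the form of this conjecture recorded by \citet{li2025} is
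\begin{equation}\label{eq:kingman}
\lambda\,\E[W]\le\frac{\mu_2/\mu_1^2}{2(1-\rho)},\qquad \rho=\frac{\lambda\mu_1}{k}.
\end{equation}
\citet{li2025} obtained the order $1/(1-\rho)$ uniformly in $k$. They need more than two moments, and their constant exceeds $10^{21}$. \citet{hong2025} obtained small constants, including the sharp heavy-traffic one, when the mean residual life $\sup_t\E[S-t\mid S\ge t]$ is finite. \citet{grosof2022} use the same hypothesis. It forces exponential tails and is not controlled by $\mu_1$ and $\mu_2$. So none of these three results bounds $\wbar$.

Our proofs use several existing ideas. Sampling the $M/D/k$ queue once per service time goes back to \citet{crommelin1932}. Differentiating a queue through the effect of a single job is as in \citet{reiman1989}. Reducing $\E[W]$ to the workload present while servers are idle is classical; see \citet{hokstad1985} and \citet{grosof2022}. Servers that never rest appear in \citet{gamarnik2013} and \citet{hong2025}, where they give a dominating queue. We use them to identify a hitting distribution of the original queue.

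\section{Two-Moment Bounds on the Mean Wait}\label{sec:main}
We first derive a necessary condition for the two-point conjecture and show that it fails. We then give a bound that holds for all service laws.

\paragraph{Assumptions.} Throughout, $\mu_2<\infty$ and $0<\rho<1$. We write
\[
a=\lambda\mu_1=k\rho,\qquad d=k-a,\qquad r=\frac{\mu_2}{2\mu_1}.
\]
Thus $a$ is the offered load and $d$ is the spare capacity. The number $r$ is the mean of the \emph{residual service time} $R$, which has density $\P(S>x)/\mu_1$.

The \emph{unit queue} is the $M/D/k$ queue with arrival rate $a$ and service times equal to one. Let $D=D(a)$ be its mean waiting time and $N$ its stationary number of jobs. Rescaling time gives $w^*=2rD$. Let $Y_n$ be the random walk with $Y_0=0$ and steps distributed as $\mathrm{Poisson}(a)-k$, and put
\begin{equation}\label{eq:constants}
G=\sum_{n\ge1}\P(Y_n\ge0),\qquad \Gamma=\sum_{n\ge1}\P(Y_n=0),\qquad \kappa=\P(N=k-1\mid N<k).
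\end{equation}

\subsection{A Test of Extremality}
Scale time so that the atoms of $S^*$ are $0$ and $1$. Given a function $f$, let $p$ be the quadratic with $p(0)=f(0)$, $p(1)=f(1)$ and $p'(1)=f'(1)$. If $f'$ is concave then $f\le p$ on $[0,\infty)$, and so
\[
\E[f(S)]\le\E[p(S)]=\E[p(S^*)]=\E[f(S^*)].
\]
This is Bentkus' comparison for one variable.

In the queue, the role of $f(s)$ is played by the total delay that one job of size $s$ imposes on the other jobs of the unit queue. We need only its increments beyond $s=1$. For $0<\delta<1$, lengthen the service of one typical job from $1$ to $1+\delta$. Let $C(\delta)$ be the expected increase in the sum of all waiting times. The matching quadratic turns out to be $p(s)=(G-2D)s+Ds^2$, for which $p(1+\delta)-p(1)=G\delta+D\delta^2$. The next result, proved in Appendix~\ref{app:test}, says that majorization by $p$ is necessary.

\begin{prop}\label{prop:test}
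Suppose that $\mu_2>\mu_1^2$ and that $C(\delta)>G\delta+D\delta^2$ for some $\delta\in(0,1)$. Then some three-point service law with moments $\mu_1,\mu_2$ has $\E[W]>w^*$.
\end{prop}

\subsection{Failure of the Two-Point Conjecture}
The two sides of the test have the same slope at $\delta=0$, so the outcome depends on the curvature. Appendix~\ref{app:curv} computes it.

\begin{prop}\label{prop:curv}
As $\delta\downarrow0$, we have $C(\delta)=G\delta+\tfrac12k\kappa\Gamma\delta^2+o(\delta^2)$.
\end{prop}

Lemma~\ref{lem:walk} shows that $\Gamma\ge2D$. The conjecture therefore fails as soon as $\kappa>1/k$, and a lower bound on $\kappa$ gives our first main result.

\begin{thm}\label{thm:false}
Let $k\ge2$ and $\mu_2>\mu_1^2$. If
\begin{equation}\label{eq:threshold}
\sum_{j=0}^{k-1}\frac{(k-1)!}{(k-1-j)!\,a^j}<k,
\end{equation}
then some three-point service law with moments $\mu_1,\mu_2$ has $\E[W]>w^*$. In particular $\wbar>w^*$. Condition \eqref{eq:threshold} holds if $\rho>1-1/k$, and also if $k(1-\rho)^2\le\rho(\log k-2)$.
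\end{thm}

\emph{Remark.} The last condition holds for all large $k$ in the regime of \citet{halfin1981}, where $k(1-\rho)^2$ stays bounded. The value $1/k$ has an informal explanation. In the unit queue, one service start is followed immediately by another at rate $a(1-\kappa)$. For $k$ independent busy servers the rate would be $k-1$. So near full load, $\kappa>1/k$ means that constant service times keep the servers staggered. A few jobs of a different length disturb this pattern, at a cost that their variance does not account for.

\subsection{An Upper Bound for All Service Laws}
Since $w^*$ is not an upper bound, we need a replacement. Let $V$ be the stationary amount of work in the system. One server of speed $k$, fed by the same jobs, holds mean work $ar/d$.

\begin{thm}\label{thm:upper}
In every $M/G/k$ queue with $\rho<1$ and $\mu_2<\infty$,
\begin{equation}\label{eq:upper}
\E[V]\le\frac{ar}{d}+(k-1)r\qquad\text{and}\qquad \E[W]\le\frac rd\left(1+\frac{d(d-1)}{a}\right).
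\end{equation}
Consequently, \eqref{eq:kingman} holds whenever $k(1-\rho)\le2$. In particular it holds for every $M/G/2$ queue.
\end{thm}

The proof is in Appendix~\ref{app:upper}. We observe the workload when the cumulative idle time first passes a given level, and we show that its mean is monotone in the initial state. This allows a comparison with the explicit state in which $k-1$ servers hold independent copies of $R$.

\subsection{Comparison with the Two-Point Law}
The second bound in \eqref{eq:upper} can be rewritten as
\[
\E[W]\le\frac{\rho r}{k(1-\rho)}+\frac{k-1}{k}\cdot\frac{1-\rho}{\rho}\,r .
\]
The first term is the mean wait at one server of speed $k$, so the bound is an equality when $k=1$. For general $k$, the two-point law shows how little room is left.

\begin{thm}\label{thm:near}
With $\beta=d/\sqrt a$,
\[
\frac rd\,\big(1-\sqrt2\,\beta\big)\ \le\ w^*\ \le\ \wbar\ \le\ \frac rd\,\big(1+\beta^2\big).
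\]
\end{thm}

Thus $\wbar/w^*\to1$ whenever $\sqrt k\,(1-\rho)\to0$, however $k$ and the variance vary. In this range the two-point law is near-optimal, although Theorem~\ref{thm:false} shows that it is not optimal. The proof is in Appendix~\ref{app:near}.

\section{Examples}\label{sec:examples}
The left side of \eqref{eq:threshold} decreases in $a$, so the condition is a load threshold. It reads $\rho>1/2$ for $k=2$ and $\rho>(1+\sqrt5)/6\approx0.54$ for $k=3$. It holds for $\rho\ge0.66$ when $k=10$, and for $\rho\ge0.84$ when $k=100$.

For two servers, the classical solution of the $M/D/2$ queue gives $aD=(1-z)^{-1}+(a^2-2)/(2d)$, where $z\in(-1,0)$ solves $z=-e^{\rho(z-1)}$. The table lists mean waiting times in units of $r/d$. For every positive variance, $\wbar$ is strictly larger than the second column and at most the third.

\begin{center}
\begin{tabular}{cccc}
\toprule
$\rho$ & Two-point law & Theorem~\ref{thm:upper} & Bound \eqref{eq:kingman}\\
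\midrule
0.75 & 0.657 & 0.833 & 1.333\\
0.90 & 0.859 & 0.911 & 1.111\\
0.99 & 0.986 & 0.990 & 1.010\\
\bottomrule
\end{tabular}
\end{center}

\section{Conclusion}\label{sec:conclusion}
Bentkus' two-point law does not maximize the mean wait in the $M/G/k$ queue, but it comes close in heavy traffic. Three questions are not answered here. We have not determined $\wbar$ exactly, and our three-point laws are only small perturbations of \eqref{eq:twopoint}. We do not know whether \eqref{eq:conj} holds at sufficiently low loads. Finally, we have not proved \eqref{eq:kingman} for $d>2$. There Theorem~\ref{thm:upper} gives it only up to the factor $1+\beta^2$, which is large in lightly loaded systems with many servers. The full inequality would follow if the bound $(k-1)r$ in \eqref{eq:goal} below could be replaced by $ar$.

\appendix

\section{Standard Facts}\label{app:facts}
The following results can be found in \citet{asmussen2003} and \citet{baccelli2003}.

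\paragraph{The workload vector.} Let $X(t)=(X_1(t)\le\dots\le X_k(t))$ list the times that the servers need to clear the jobs present at $t$. This is the Kiefer--Wolfowitz vector. Its positive coordinates decrease at rate one. An arrival of size $s$ changes $x$ to $x\oplus s$, obtained by adding $s$ to $x_1$ and sorting. The path is coordinatewise nondecreasing in the initial state and in the service times. The stationary $X(0)$ is the increasing limit, as $T\to\infty$, of the state of the queue started empty at $-T$. The process regenerates when the system empties, and the cycles have finite mean. Poisson arrivals see time averages, so $W$ has the law of the stationary $X_1$. In particular, adding or deleting jobs of size zero does not change the law of $W$.

\paragraph{Mean values.} The mean number of waiting jobs is $\lambda\E[W]$ (Little's law). The total work $V=X_1+\dots+X_k$ satisfies the formula of \citet{brumelle1971b},
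\begin{equation}\label{eq:brumelle}
\E[V]=a\,(\E[W]+r).
\end{equation}

\paragraph{Random walks.} Spitzer's identity states that $\E[\max_{n\ge0}Y_n]=\sum_{n\ge1}n^{-1}\E[(Y_n)_+]$. Let $T$ be independent of the walk, with $\P(T=n)=(1-z)z^n$ for $n\ge0$. The Wiener--Hopf factorization states that $Y_T$ is distributed as the sum of independent copies of $\max_{0\le m\le T}Y_m$ and $\min_{0\le m\le T}Y_m$.

\paragraph{Point processes.} For a Poisson process $\Pi$ of rate $a$ and $g\ge0$, Mecke's formula is $\E\sum_{s\in\Pi}g(s,\Pi)=a\int\E[g(s,\Pi\cup\{s\})]\,ds$. If the points of a stationary marked point process are moved by an injection that commutes with time shifts, then the intensity of points with marks in any given set is unchanged (mass transport).

\section{Auxiliary Results on the Unit Queue}\label{app:unit}
Let jobs $i\in\mathbb Z$ arrive at times $\alpha_i$, with $\alpha_0=0$ and independent exponential gaps of rate $a$. Job $i$ starts service at
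\begin{equation}\label{eq:starts}
t_i=\max\{\alpha_i,\ t_{i-k}+1\}=\max_{n\ge0}\,(\alpha_{i-nk}+n).
\end{equation}
Almost surely the maximizing $n$ is unique and the $t_i$ are strictly increasing. Put $A(t)=\max\{i:\alpha_i\le t\}$ and $B(t)=\max\{i:t_i\le t\}$. At time $t$ there are $N(t)=A(t)-B(t-1)$ jobs present, of which $Q(t)=A(t)-B(t)=(N(t)-k)_+$ are waiting. Moreover,
\begin{equation}\label{eq:lindley}
B(t)=\min\{A(t),\,B(t-1)+k\},\qquad N(t+1)=Q(t)+A(t+1)-A(t).
\end{equation}

Write $N$, $Q$ and $I=(k-N)_+$ for the time-stationary variables, taken independent of the walk $Y$. Then $\E[I]=d$ and $\E[Q]=aD$. By \eqref{eq:lindley},
\begin{equation}\label{eq:laws}
N-k\overset{d}{=}Q+Y_1,\qquad Q\overset{d}{=}\max_{n\ge0}Y_n .
\end{equation}
Splitting the stationary process at the last integer time with fewer than $k$ jobs gives
\begin{equation}\label{eq:cycle}
\P(Q=q)=\P(N<k)\sum_{n\ge0}\P\Big(Y_n=q,\ \min_{0\le m\le n}Y_m\ge0\Big).
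\end{equation}
Job $0$ sees time averages, so $N(0-)\overset{d}{=}N$. Also $Q(t_0)\overset{d}{=}Q$. Indeed, arrivals that find $q$ jobs waiting alternate with starts that leave $q$ jobs waiting, if a job served at once is counted as both.

For integers $q$ define
\[
H(q)=\sum_{n\ge1}\P\Big(q+\min_{1\le m\le n}Y_m\ge0\Big),\qquad h(q)=H(q+1)-H(q).
\]
These are finite because the walk has negative drift. When $q+Y$ first becomes negative, $q+1+Y$ is zero or negative. Hence $0\le h(q)\le1+H(0)$ for $q\ge0$.

\begin{lem}\label{lem:walk}
\textup{(i)} $\E[H(Q+j)]=\sum_{n\ge1}\P(Y_n\ge-j)$ for every integer $j$. In particular, $\E[H(Q)]=G$ and $a\,\E[h(Q)]=k\Gamma$.
\textup{(ii)} $aD'(a)=G-D$.
\textup{(iii)} $\Gamma\ge2D$.
\end{lem}

\begin{proof}
(i) Let $M_z$ be an independent copy of $\max_{0\le m\le T}Y_m$. Adding one step to both sides of the Wiener--Hopf factorization gives
\[
\sum_{n\ge1}z^{n-1}\P(Y_n\ge-j)=\sum_{n\ge1}z^{n-1}\P\Big(M_z+j+\min_{1\le m\le n}Y_m\ge0\Big).
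\]
As $z\uparrow1$, $M_z$ increases stochastically to $Q$, and monotone convergence gives the identity. It follows that $\E[h(Q)]=\sum_{n\ge1}\P(Y_n=-1)$. The Poisson probabilities satisfy $a\P(Y_n=-1)=k\P(Y_n=0)$.

(ii) By Spitzer's identity, $aD=\sum_{n\ge1}n^{-1}\E[(Y_n)_+]$. The derivative in $a$ of the $n$th term is $\P(Y_n\ge0)$. These derivatives decay geometrically, locally uniformly in $a<k$. Hence $(aD)'=G$.

(iii) For Poisson variables, $\E[(Y_n)_+]=na\,\P(Y_n=0)-nd\,\P(Y_n>0)$. With $G_+=\sum_{n\ge1}\P(Y_n>0)$, Spitzer's identity becomes $\E[Q]=a\Gamma-dG_+$. Let $\theta=\min\{n\ge1:Q+Y_n\le0\}$. By (i) with $j=-1$, $\E[\theta]=1+G_+$. The undershoot $-(Q+Y_\theta)$ is at least $(-Q-Y_1)_+$, whose mean is $\E[I]=d$. Wald's identity therefore gives
\[
d\,(1+G_+)=\E[Q]+\E[-(Q+Y_\theta)]\ge\E[Q]+d .
\]
So $\E[Q]\le dG_+=a\Gamma-\E[Q]$, that is, $2aD\le a\Gamma$.
\end{proof}

\begin{lem}\label{lem:stein}
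For every $g\ge0$, $\E[Ng(N)]\ge a\,\E[g(N+1)]$.
\end{lem}

\begin{proof}
By \eqref{eq:laws}, $N$ has the law of $Q+P$, where $P$ is an independent $\mathrm{Poisson}(a)$ variable. Then $\E[(Q+P)g(Q+P)]\ge\E[Pg(Q+P)]=a\,\E[g(Q+P+1)]$.
\end{proof}

\section{Proof of Proposition~\ref{prop:test}}\label{app:test}
Fix $\delta$ as in the statement. For small $\eta>0$, let jobs arrive at rate $a_\eta=a/(1+\eta\delta)$. Each job independently has size $1+\delta$ with probability $\eta$, and size $1$ otherwise. The offered load is $a$, and the ratio of the second moment to the first is
\[
b_\eta=\frac{1+\eta(2\delta+\delta^2)}{1+\eta\delta}=1+\eta(\delta+\delta^2)+O(\eta^2).
\]
Let $w_\eta$ be the mean wait in this queue. We claim that $w_\eta>b_\eta D$ for small $\eta$.

Take the arrival times to be $(1+\eta\delta)\alpha_i$. Let $\Delta_i(\eta)\ge0$ be the increase in the wait of job $0$ when job $-i$ is the only long job, relative to having no long jobs. By stationarity in the job index, $\sum_{i\ge1}\E[\Delta_i(0)]=C(\delta)$. Each $\Delta_i$ is almost surely continuous at $\eta=0$. Indeed, for small $\eta$ only finitely many terms compete in \eqref{eq:starts}, and the long job acts through finitely many continuous updates of the workload vector.

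Fix $n$. For $1\le i\le n$, consider the event that $-i$ is the only long job among $-1,\dots,-n$. These events are disjoint and independent of the arrival times. Waiting times are nondecreasing in the service times, so
\[
w_\eta\ge D(a_\eta)+\eta(1-\eta)^{n-1}\sum_{i=1}^n\E[\Delta_i(\eta)].
\]
Apply Fatou's lemma as $\eta\downarrow0$, and then let $n\to\infty$. This gives $w_\eta\ge D(a_\eta)+\eta C(\delta)-o(\eta)$; here $C(\delta)$ is finite by \eqref{eq:C} below. By Lemma~\ref{lem:walk}(ii), $D(a_\eta)=D-\eta\delta(G-D)+o(\eta)$. Therefore
\[
w_\eta-b_\eta D\ge\eta\,\big(C(\delta)-G\delta-D\delta^2\big)-o(\eta),
\]
which proves the claim.

Now multiply all service times and arrival times by $2r/b_\eta$. The offered load is still $a$, the ratio of the moments is $2r$, and the mean wait exceeds $2rD=w^*$. The arrival rate is $a_\eta b_\eta/(2r)$, which tends to $\lambda\mu_1^2/\mu_2<\lambda$ as $\eta\downarrow0$. For small $\eta$ we can thus raise the rate to $\lambda$ by adding jobs of size zero. The resulting law has three atoms, mean $a/\lambda=\mu_1$ and second moment $2r\mu_1=\mu_2$. \qed

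\section{Proof of Proposition~\ref{prop:curv} and Theorem~\ref{thm:false}}\label{app:curv}

\paragraph{Step 1: a formula for $C$.} Lengthen job $0$ by $\delta$, and let $B^+$ be the new version of $B$. The two systems agree before $t_0+1$. With $J=[t_0+1,\,t_0+1+\delta)$, the first recursion in \eqref{eq:lindley} becomes
\[
B^+(t)=\min\{A(t),\ B^+(t-1)+k-\one_J(t)\}.
\]
Since $\delta<1$, each class $t+\mathbb Z$ meets $J$ at most once. On a class that misses $J$ we have $B^+=B$. For $0\le u<\delta$ and $n\ge1$, induction on $n$ gives
\[
(B-B^+)(t_0+u+n)=\one\{N(t_0+u+m)\ge k\ \text{ for }1\le m\le n\}.
\]
The total increase in waiting time is $\int(B-B^+)\,dt$. The time $t_0$ is determined by the arrivals up to job $0$, so the arrivals after $t_0+u$ are Poisson and independent of $Q(t_0+u)$. The second recursion in \eqref{eq:lindley} now yields
\begin{equation}\label{eq:C}
C(\delta)=\int_0^\delta\E\big[H(Q(t_0+u))\big]\,du .
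\end{equation}
This is finite because $H$ grows at most linearly. At $u=0$ the integrand equals $\E[H(Q)]=G$. We must show that its right derivative there is $k\kappa\Gamma$.

\paragraph{Step 2: arrivals.} Summing the jumps of $H(Q(\cdot))$,
\begin{equation}\label{eq:jumps}
H(Q(t_0+u))-H(Q(t_0))=\sum_{i:\ t_0<\alpha_i\le t_0+u}h(Q(\alpha_i-))\ -\sum_{j\ge1:\ t_j\le t_0+u}h(Q(t_j)).
\end{equation}
A job that is served at once contributes $h(0)$ to both sums. The first sum has mean $a\int_0^u\E[h(Q(t_0+s))]\,ds$. Since $h$ is bounded and $Q(\cdot)$ is right-continuous, this is $au\,\E[h(Q)]+o(u)$.

\paragraph{Step 3: starts.} Let $\Psi(u)$ be the mean of the second sum in \eqref{eq:jumps}. Split according to the unique $n$ with $t_0=\alpha_{-nk}+n$, and shift the job index by $nk$:
\[
\Psi(u)=\sum_{n\ge0}\E\sum_{j\ge1}h(Q(t_{nk+j}))\,\one\{t_{nk}=n,\ t_{nk+j}\le n+u\}.
\]
By \eqref{eq:starts}, $t_{nk+j}\ge\alpha_j+n$. So only the jobs $j$ with $\alpha_j\in(0,u]$ contribute. Mecke's formula gives
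\[
\Psi(u)=a\int_0^u\sum_{n\ge0}\E[\xi_n(s,u)]\,ds,
\]
where $\xi_n(s,u)$ is the summand above, computed after inserting an arrival at time $s$ and taking $j$ to be its index.

Realize $Y_m$ as the number of original arrivals in $(0,m]$ minus $mk$. This walk is independent of $N(0-)$. After the insertion, $t_{nk}=n$ forces $Y_n\ge-1$. Thus $\xi_n(s,u)\le(1+H(0))\,\one\{Y_n\ge-1\}$, and these bounds have summable means.

Fix $n$ and a realization. Take $u$ so small that no departure occurs in $[0,u]$ and no original arrival occurs in $(m,m+u]$ for $0\le m\le n$. The inserted job then has index $1$. In the new numbering,
\[
t_{nk+1}=\max\Big\{t_1+n,\ \max_{1\le m\le n}(\alpha_{mk+1}+n-m)\Big\}.
\]
We have $t_1\le u$ if and only if $N(0-)\le k-2$, and $\alpha_{mk+1}\le m+u$ if and only if $Y_m\ge0$. When all these conditions hold, $t_{nk}=n$, $t_{nk+1}=n+s$ and $Q(t_{nk+1})=Y_n$. Hence, for all $0<s\le u$,
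\[
\xi_n(s,u)=h(Y_n)\,\one\Big\{N(0-)\le k-2,\ \min_{0\le m\le n}Y_m\ge0\Big\}.
\]
Dominated convergence and \eqref{eq:cycle} give
\[
\lim_{u\downarrow0}\frac{\Psi(u)}{u}=a\,\frac{\P(N\le k-2)}{\P(N<k)}\,\E[h(Q)]=a(1-\kappa)\,\E[h(Q)].
\]
By Step 2 and Lemma~\ref{lem:walk}(i), the integrand in \eqref{eq:C} has right derivative $a\kappa\,\E[h(Q)]=k\kappa\Gamma$ at zero. This proves Proposition~\ref{prop:curv}. \qed

\paragraph{Proof of Theorem~\ref{thm:false}.} Lemma~\ref{lem:stein} with $g=\one_{\{m\}}$ gives $\P(N=m-1)\le(m/a)\,\P(N=m)$. Iterating downward from $m=k-1$ shows that $1/\kappa$ is at most the left side of \eqref{eq:threshold}. So $k\kappa>1$, and Lemma~\ref{lem:walk}(iii) gives $\frac12k\kappa\Gamma>D$. By Proposition~\ref{prop:curv}, $C(\delta)>G\delta+D\delta^2$ for small $\delta$, and Proposition~\ref{prop:test} applies.

It remains to check the two sufficient conditions. If $\rho>1-1/k$, then $a>k-1$ and every term of \eqref{eq:threshold} with $j\ge1$ is less than one. For the other condition, let $P$ be $\mathrm{Poisson}(a)$. The reciprocal of the sum in \eqref{eq:threshold} is
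\[
\P(P=k-1\mid P<k)>\P(P=k)=\frac{k^ke^{-k}}{k!}\,e^{-k(\rho-1-\log\rho)}\ge\frac{1}{e\sqrt k}\,e^{-k(1-\rho)^2/(2\rho)}.
\]
We used $k!\le e\,k^{k+1/2}e^{-k}$ and $\rho-1-\log\rho=\sum_{j\ge2}(1-\rho)^j/j\le(1-\rho)^2/(2\rho)$. The right side is at least $1/k$ when $k(1-\rho)^2\le\rho(\log k-2)$. \qed

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}
By \eqref{eq:brumelle}, the two inequalities in \eqref{eq:upper} are equivalent. Inequality \eqref{eq:kingman} says that $\E[W]\le(r/d)(1+d/a)$, which follows from \eqref{eq:upper} when $d\le2$. So it suffices to bound $\E[V]$.

\paragraph{Reduction.} Delete all jobs of size zero or of size larger than $M$. As $M\to\infty$, the parameters $a$ and $r$ of this queue converge to their original values. Its stationary workload increases to $V$, because it is monotone in $M$ and each interval $[-T,0]$ contains finitely many jobs. We may therefore assume $0<S\le M$. Rescaling time, we also assume $\mu_1=1$, so that $\lambda=a$.

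The set of states with $x_k-x_1\le M$ is invariant, and all states below belong to it. Write $|x|=\sum_jx_j$ and $V(t)=|X(t)|$, and let $I(t)$ be the number of idle servers. Then $V(t)\le(k-1)M$ whenever $I(t)>0$. Looking back to the last such time shows that $V$ is at most $(k-1)M$ plus the workload of one server of speed $k$. So $V$ has all moments.

The workload decreases at rate $k-I$ and jumps by $S$ at rate $a$. Stationarity of $V$ and $V^2$ gives $\E[I]=d$ and $2\E[V(k-I)]=2a\E[V]+2ar$. Hence
\[
\E[V]=\frac{ar}{d}+v,\qquad\text{where}\quad v=\frac{\E[VI]}{\E[I]}.
\]
It remains to prove that
\begin{equation}\label{eq:goal}
v\le(k-1)r .
\end{equation}

\paragraph{First passage of the idle time.} Start the queue from $x$, and for $\ell\ge0$ define
\[
L(t)=\int_0^tI(s)\,ds,\qquad\tau_\ell=\inf\{t:L(t)>\ell\},\qquad F(x,\ell)=\E_x[V(\tau_\ell)].
\]
For a law $\pi$ on states, put $F(\pi,\ell)=\int F(x,\ell)\,\pi(dx)$. Almost surely $\tau_0$ is the first time at which a server is idle. Let $\pi K$ be the law of $X(\tau_0)$ when $X(0)\sim\pi$. The strong Markov property gives
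\begin{equation}\label{eq:markov}
F(\pi K,\ell)=F(\pi,\ell).
\end{equation}

\begin{lem}\label{lem:F}
The function $F$ is bounded, and $F(x,\ell)\to v$ as $\ell\to\infty$. Moreover, for $0\le s\le M$,
\begin{equation}\label{eq:mono}
F(x\oplus s,\ell)\ge F(x,\ell+s).
\end{equation}
\end{lem}

\begin{proof}
A server is idle at time $\tau_\ell$, so $V(\tau_\ell)\le(k-1)M$. The process $\ell\mapsto V(\tau_\ell)$ regenerates at the values taken by $L$ when the system empties. Its cycle length has finite mean. It also has a density, since it contains $k$ times an independent exponential empty period. The limit theorem for regenerative processes shows that $F(x,\ell)$ converges to $\E\int V\,dL\big/\E\int dL$, with both integrals taken over one cycle. This ratio equals $v$.

Let $Z(t)$ be the work that arrives in $(0,t]$ minus $kt$. It is a L\'evy process with mean $-dt$, and
\begin{equation}\label{eq:balance}
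V(t)=|x|+Z(t)+L(t).
\end{equation}
Since $V\ge0$, the time $\tau_\ell$ is at most the first passage time of $-Z$ above $|x|+\ell$. Thus it has finite mean. As $L(\tau_\ell)=\ell$, Wald's identity gives
\begin{equation}\label{eq:wald}
F(x,\ell)=|x|+\ell-d\,\E_x[\tau_\ell].
\end{equation}
Run a second queue, marked by primes, from $x\oplus s$ with the same arriving jobs. By monotonicity $V'\ge V$, so \eqref{eq:balance} gives $L'\ge L-s$. Hence $\tau'_\ell\le\tau_{\ell+s}$. Since $|x\oplus s|=|x|+s$, inequality \eqref{eq:mono} follows from \eqref{eq:wald}.
\end{proof}

\paragraph{An explicit hitting law.} Let $\sigma$ be the law of the state in which one server is idle and the others hold independent copies of $R$. For a law $\pi$, write $\pi\oplus R$ for the law of $x\oplus R$, where $x\sim\pi$ and $R$ are independent. Define $\pi\oplus S$ in the same way.

\begin{lem}\label{lem:match}
There is a probability law $\nu$ such that
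\[
\sigma=\rho\,(\sigma\oplus R)K+(1-\rho)\,\nu\qquad\text{and}\qquad\nu=(\nu\oplus S)K .
\]
\end{lem}

\begin{proof}
On the real line take $k$ independent stationary renewal processes with gaps distributed as $S$, and call their points \emph{completions}. Take also an independent Poisson process of \emph{arrivals} with rate $a$. Almost surely no two points coincide. Mark each completion with the sorted vector formed by $0$ and the times until the next completion in the other $k-1$ processes. By independence, completions with mark in a set $E$ have intensity $k\sigma(E)$.

Put each arrival on top of a stack. At each completion, remove the top arrival if there is one, and match it with that completion. Since $a<k$, this has a stationary version. The height of the stack at time $t$ is the largest excess of arrivals over completions in an interval $(s,t]$, or zero if there is no excess. The height is finite and depends only on the points up to $t$. An arrival at time $s$ is matched with the first $t>s$ such that $(s,t]$ contains more completions than arrivals.

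At a typical arrival time $s$, the $k$ times until the next completions are independent copies of $R$. The later gaps and arrivals are independent of them. Start a queue at time $s$ with these $k$ residual service times and no waiting jobs. Feed it the arrivals after $s$, and let each server use the successive gaps of its renewal process as service times. Because service times are i.i.d., this is an $M/G/k$ queue with initial law $\sigma\oplus R$. A server first becomes idle exactly at the completion matched with $s$, and the state is then the mark of that completion. By mass transport, matched completions with mark in $E$ have intensity $a\,((\sigma\oplus R)K)(E)$.

The unmatched completions therefore have intensity $k-a$. Let $\nu$ be the law of the mark of a typical one. Then $k\sigma=a(\sigma\oplus R)K+(k-a)\nu$, which is the first identity.

Whether a completion at $t$ is unmatched depends only on the points up to $t$. This event and the mark at $t$ are independent of the gaps that begin at or after $t$, and of the later arrivals. Starting from a typical unmatched completion, the same construction thus gives an $M/G/k$ queue with initial law $\nu\oplus S$. The stack is empty at $t$, so a server first becomes idle at the next unmatched completion. Moving each unmatched completion to the next one is a bijection. Mass transport gives the second identity.
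\end{proof}

\paragraph{Proof of \eqref{eq:goal}.} By Lemma~\ref{lem:match}, \eqref{eq:markov} and \eqref{eq:mono},
\[
F(\nu,\ell)=F(\nu\oplus S,\ell)\ge\E[F(\nu,\ell+S)].
\]
Iterating gives $F(\nu,\ell)\ge\E[F(\nu,\ell+S_1+\dots+S_n)]$ for independent copies $S_i$ of $S$. The right side tends to $v$ by Lemma~\ref{lem:F} and bounded convergence. So $F(\nu,\ell)\ge v$ for all $\ell$. In the same way, the first identity of Lemma~\ref{lem:match} gives
\[
F(\sigma,\ell)=\rho F(\sigma\oplus R,\ell)+(1-\rho)F(\nu,\ell)\ge\rho\,\E[F(\sigma,\ell+R)]+(1-\rho)v .
\]
Let $m=\inf_{\ell\ge0}F(\sigma,\ell)$. Then $m\ge\rho m+(1-\rho)v$, so $m\ge v$. Under $\sigma$ a server is already idle, so $\tau_0=0$ and $F(\sigma,0)=(k-1)r$. Hence $v\le(k-1)r$. \qed

\section{Proof of Theorem~\ref{thm:near}}\label{app:near}
The middle inequality holds by definition, and the last one follows from Theorem~\ref{thm:upper}. For the first, return to the unit queue. By \eqref{eq:laws}, $Q-I\overset{d}{=}Q+Y_1$. Since $QI=0$, comparing second moments gives $2d\,\E[Q]=a-\Var(I)$. Thus
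\begin{equation}\label{eq:wstar}
w^*=2rD=\frac rd\left(1-\frac{\Var(I)}{a}\right).
\end{equation}
Lemma~\ref{lem:stein} with $g(n)=(k-n)_+^2$ gives
\[
\E[(k-I)I^2]\ge a\,\E[(I-1)_+^2]\ge a\,\E[I^2]-2ad,
\]
that is, $\E[I^3]\le d\,\E[I^2]+2ad$. Put $y=\E[I^2]/d$, so that $y\ge d$. The Cauchy--Schwarz inequality $\E[I^2]^2\le d\,\E[I^3]$ yields $y^2\le dy+2a$. Hence $(y-d)^2\le y(y-d)\le2a$, and $\Var(I)=d(y-d)\le d\sqrt{2a}$. Substituting this in \eqref{eq:wstar} gives $w^*\ge(r/d)(1-\sqrt2\,\beta)$. \qed

\end{document}
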